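\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}[section]

\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\w}{\omega}
\newcommand{\opk}{\oplus_{(k)}}
\newcommand{\gpd}{\mathcal{G}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Zr}{\mathcal{Z}^{reg}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\LG}{\mathfrak{g}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lie}{\mathcal{L}}

\begin{document}

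\title[Reduction of poly-symplectic groupoids]
{Reduction of poly-symplectic groupoids and integrability of poly-Poisson quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove the clean-value hypothesis from the reduction theorem for
poly-symplectic groupoids. For a free, proper and reducible action of
$\G$ on an integrable $k$-poly-Poisson manifold $M$, a canonical open
subset of $J^{-1}(0)/\G$ is a poly-symplectic groupoid integrating
$M/\G$. For $k\geq 2$ the whole of $J^{-1}(0)/\G$ may fail to be
locally connected. We also treat non-free actions, and we compute the
obstruction for integration to commute with reduction. For compact $M$
and a compact group of positive dimension, we prove that integration
always commutes with reduction if and only if $k=1$ or
$(k,\dim\G)=(2,1)$, and that exactly in these cases the integrability
of $M/\G$ always implies that of $M$.
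\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Poly-Poisson manifolds, first considered by Iglesias, Marrero and
Vaquero \cite{IMV}, appear when a manifold with a closed nondegenerate
$\R^k$-valued 2-form is divided by a group of symmetries. Martinez
\cite{Ma} identified a class of them with the infinitesimal data of
poly-symplectic groupoids, extending the correspondence between
Poisson manifolds and symplectic groupoids, which is the case $k=1$. A
path-space construction of these groupoids was later given in
\cite{CM}. For the reduction of poly-symplectic manifolds, see
\cite{MRSV,GM}.\\

The theorem of \cite{Ma} relating integration and reduction
\cite[Thm.~4.6]{Ma} reads as follows. Let a Lie group $\G$ act freely,
properly and reducibly (see \eqref{eq:reducible}) on an integrable
$k$-poly-Poisson manifold $M$. The action lifts to the
source-simply-connected groupoid $\Sigma(M)$, where it has a moment
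map $J$. \emph{If $0$ is a clean value of $J$}, then $J^{-1}(0)/\G$ is
a poly-symplectic groupoid integrating $M/\G$. For $k=1$ cleanness is
automatic, and the result goes back to \cite{MiWe,FOR}. For $k\geq2$
it is a global condition on $\Sigma(M)$, inherited from the reduction
of multiplicative 2-forms in \cite{BC}. In its absence,
\cite[Rem.~4.7]{Ma} integrates $M/\G$ by an auxiliary groupoid, which
is not realized inside $J^{-1}(0)/\G$.\\

Our first result, Theorem~\ref{thm:main}, does away with this
hypothesis. The arrows of $J^{-1}(0)$ that lie on a local section of
the source map with values in $J^{-1}(0)$ form an open subset, whose
quotient $\gpd_{red}$ is always a poly-symplectic groupoid integrating
$M/\G$. It is all of $J^{-1}(0)/\G$ precisely when $0$ is clean. We
also show that reducibility is necessary. The groupoid we start from
need not be source-simply-connected, and this lets us handle non-free
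actions stratum by stratum (Theorem~\ref{thm:strata}), as is done in
\cite{FOR} for $k=1$. One might hope that $0$ is always clean, but for
every $k\geq 2$ and every compact $\G$ of positive dimension there is
a compact $M$ for which $J^{-1}(0)/\G$ is not even locally connected
(Theorem~\ref{thm:examples}).\\

The strongest statement one could ask for is that $M$ is integrable if
and only if $M/\G$ is, and that the source-connected component of
$\gpd_{red}$ is $\Sigma(M/\G)$. For $k=1$, Fernandes, Ortega and Ratiu
\cite[Thm.~4.11]{FOR} showed that the second assertion is equivalent
to the vanishing of certain groups of cotangent loops, and that it can
fail. They computed these groups for hamiltonian actions on symplectic
manifolds, and proved that they vanish when, in addition, $\G$ is
compact and the moment map is proper. Also for $k=1$, the integrability
of $M/\G$ is known to be equivalent to that of a subalgebroid of
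$T^*M$, see \cite{St,Al}; related results for Dirac structures are in
\cite{BF}. We compute the obstruction groups for all $k$ and all free,
proper, reducible actions (Proposition~\ref{prop:D}), and we show that
their vanishing also lifts integrability from $M/\G$ to $M$
(Theorem~\ref{thm:criterion}).\\

When a leaf of $M$ has compact closure, we attach to it a complete,
simply connected manifold immersed in a Euclidean space. If the second
homotopy groups of these manifolds vanish, for example because their
curvature is nonpositive, then both assertions hold
(Theorem~\ref{thm:compact}). This leads to a complete answer in the
compact case (Corollary~\ref{cor:range}): given $k$ and a compact
group $\G$ of positive dimension, each of the two assertions holds for
all compact $M$ if and only if
\[
k=1\qquad\text{or}\qquad (k,\dim\G)=(2,1).
\]
In particular, \emph{a compact Poisson manifold with a free Poisson
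action of a compact Lie group is integrable if and only if its
quotient is, and then $\Sigma(M/\G)\cong J^{-1}(0)/\G$}. To our
knowledge this is new in ordinary Poisson geometry.\\

The paper is structured as follows. Section~\ref{sec:prelim} collects
the results of \cite{Ma} and \cite{CF} that we use. In
Section~\ref{sec:red} we construct the reduced groupoid, for free and
for non-free actions. Section~\ref{sec:comm} compares it with
$\Sigma(M/\G)$ and contains the integrability results. The examples
showing that these results are sharp are built in
Section~\ref{sec:sharp}.\\

\noindent{\it Notation}: Manifolds are Hausdorff, second countable and
of pure dimension, except that the space of arrows of a Lie groupoid
may be non-Hausdorff (with Hausdorff source fibres). Source and target
maps are $s$ and $t$, and $\eta^R$ is the right-invariant vector field
defined by a section $\eta$ of the Lie algebroid. The source-connected
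component of a Lie groupoid $\gpd$, an open subgroupoid, is $\gpd^c$.
We write $\opk T^*M=T^*M\otimes\R^k$, and $S^\circ\subset TM$ is the
common kernel of the elements of $S\subset\opk T^*M$. The Lie algebra
of $\G$ is $\LG$, and
\[
W:=\LG^*_{(k)}=\mathrm{Hom}(\LG,\R^k)
\]
carries the diagonal coadjoint action $\Ad^*$. Statements of \cite{Ma}
are numbered as in the arXiv version.

\section{Poly-Poisson actions and their integrations}\label{sec:prelim}

In this section we fix the setting and state the known results on
which the proofs rely.

\subsection{Poly-Poisson structures}

A \emph{$k$-poly-Poisson structure} on $M$ is a subbundle
$S\subset\opk T^*M$ with a bundle map $P:S\to TM$ such that
$i_{P(\eta)}\eta=0$ for all $\eta\in S$, $S^\circ=\{0\}$, and $S$ is a
Lie algebroid with anchor $P$ and bracket
\[
\lfloor\eta,\gamma\rfloor=\Lie_{P(\eta)}\gamma-i_{P(\gamma)}d\eta .
\]
The Jacobi identity is automatic if $\Gamma(S)$ is closed under this
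bracket and $P$ preserves brackets \cite[Rem.~3.2]{Ma}. The
\emph{leaves} of $M$ are those of the Lie algebroid $S$, and $M$ is
\emph{integrable} if $S$ is.

A \emph{poly-symplectic groupoid} is a Lie groupoid
$\gpd\rightrightarrows M$ with a closed, multiplicative, nondegenerate
form $\w\in\Omega^2(\gpd,\R^k)$. It \emph{integrates} $(S,P)$ if its
Lie algebroid is identified with $S$ in such a way that
\begin{equation}\label{eq:IM}
i_{\eta^R}\w=t^*\eta,\qquad \eta\in\Gamma(S).
\end{equation}
The following is contained in \cite[Sec.~2 and Sec.~3.2]{Ma}.

\begin{proposition}\label{prop:known}
Let $\w$ be a closed multiplicative $\R^k$-valued 2-form on a Lie
groupoid $\gpd\rightrightarrows M$, with Lie algebroid $A$ and anchor
$\rho$. Then $\w$ pulls back to zero on the units, and
$i_{\alpha^R}\w=t^*\mu(\alpha)$ for a bundle map $\mu:A\to\opk T^*M$.
The form $\w$ is nondegenerate if and only if $\mu$ is injective and
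$(\mathrm{Im}\,\mu)^\circ=\{0\}$. In that case
$(\mathrm{Im}\,\mu,\rho\circ\mu^{-1})$ is a poly-Poisson structure
integrated by $(\gpd,\w)$.

Conversely, if $(M,S,P)$ is integrable, the source-simply-connected
groupoid $\Sigma(M)$ of $S$ has a unique multiplicative
poly-symplectic form satisfying \eqref{eq:IM}.
\end{proposition}

\subsection{Symmetries}

Let $\G$ act on $M$ preserving $(S,P)$, and let $u_M$ be the generator
of $u\in\LG$. Define
\[
j:S\to W,\quad j(\eta)(u)=\eta(u_M),\qquad
K:=\ker j,\qquad E_x:=j(S_x)\subset W.
\]
The map $j$ is a Lie algebroid morphism to the abelian Lie algebra $W$
\cite[Sec.~4.3]{Ma}, that is,
\begin{equation}\label{eq:cocycle}
j(\lfloor\eta,\gamma\rfloor)=\Lie_{P(\eta)}j(\gamma)-\Lie_{P(\gamma)}j(\eta).
\end{equation}
So $K$ is a Lie subalgebroid whenever it has constant rank.

Suppose that the action is free and proper, with projection
$\Pi:M\to M/\G$ and vertical bundle $V$. Then $K=S\cap\opk\Ann(V)$,
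and the action is called \emph{reducible} if
\begin{equation}\label{eq:reducible}
\text{(a) $K$ has constant rank},\qquad\qquad \text{(b) }K^\circ\subset V.
\end{equation}
In this case $M/\G$ has a poly-Poisson structure $(S_{red},P_{red})$
with $\Pi^*S_{red}=K$ and
$P_{red}(\bar\eta)=d\Pi(P(\Pi^*\bar\eta))$ \cite[Thm.~4.1]{Ma}; the map
$\Pi^*$ preserves brackets of sections. For $k=1$ the map $j$ is
fibrewise onto and \eqref{eq:reducible} always holds.

\begin{definition}
A \emph{hamiltonian integration} of the action is a poly-symplectic
groupoid $(\gpd,\w)$ integrating $(S,P)$, together with a $\G$-action
by automorphisms of $(\gpd,\w)$ covering the action on $M$, and an
equivariant groupoid morphism $J:\gpd\to W$ such that
$i_{u_\gpd}\w=d\langle J,u\rangle$ for all $u\in\LG$.
\end{definition}

If $M$ is integrable, then $\Sigma(M)$ is a hamiltonian integration
\cite[Prop.~4.5]{Ma}; this does not require the action to be free. For
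any hamiltonian integration, \eqref{eq:IM} shows that the induced
action on $S$ is the cotangent lift, and that
\begin{equation}\label{eq:dJ}
dJ(\eta^R)=-j(\eta)\circ t .
\end{equation}
We say that $0$ is a \emph{clean value} of $J$ if $J^{-1}(0)$ is a
submanifold with tangent bundle $\ker dJ$.

\begin{example}\label{ex:ps}
A poly-symplectic manifold $(M,\w)$ is poly-Poisson, with
$S=\{i_X\w\mid X\in TM\}$ and $P(i_X\w)=X$. Here $\Sigma(M)$ is the
fundamental groupoid, with the form $t^*\w-s^*\w$. Suppose that the
action has an equivariant moment map $\phi:M\to W$, so that
$i_{u_M}\w=d\langle\phi,u\rangle$. Then $j(i_X\w)=-d\phi(X)$ and
$J=t^*\phi-s^*\phi$.
\end{example}

\subsection{Monodromy}\label{subsec:mon}

We use the following results of Crainic and Fernandes \cite[Sec.~3 and
Thm.~4.1]{CF}. Let $A\to M$ be a Lie algebroid. Its Weinstein groupoid
$\gpd(A)$ of $A$-paths modulo $A$-homotopy is functorial in $A$, and it
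is the source-simply-connected integration when $A$ is integrable. Fix
$x\in M$, with leaf $L$ and isotropy Lie algebra $\mathfrak a_x$, and
let $G(\mathfrak a_x)$ be the simply connected Lie group of
$\mathfrak a_x$. There is an exact sequence, natural with respect to
inclusions of subalgebroids,
\begin{equation}\label{eq:CF}
\pi_2(L,x)\stackrel{\partial}{\longrightarrow}G(\mathfrak a_x)
\longrightarrow\gpd(A)_x\longrightarrow\pi_1(L,x)\longrightarrow1,
\end{equation}
where $\gpd(A)_x$ is the isotropy group. Put
\[
\widetilde N_x(A)=\mathrm{Im}\,\partial,\qquad
N_x(A)=\{v\in\mathfrak a_x\mid v\text{ is central, }\exp v\in\widetilde N_x(A)\}.
\]
\begin{enumerate}[(M1)]
\item $A$ is integrable if and only if some neighbourhood of the zero
section of $A$ meets each $N_x(A)$ only in $0$. In particular, $A$ is
integrable if all its leaves have trivial $\pi_2$.
\item Suppose that a splitting $\varsigma:TL\to A|_L$ of the anchor has
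curvature $\varsigma[X,Y]-[\varsigma X,\varsigma Y]$ with values in the
centres of the isotropy algebras. Then $N_x(A)$ is the group of periods
of the curvature over $\pi_2(L,x)$, computed with the flat connection
$[\varsigma X,\cdot\,]$.
\end{enumerate}
We also use that a Lie subalgebroid of an integrable Lie algebroid is
integrable \cite{MM1}.

\section{Reduction without clean values}\label{sec:red}

Throughout this section $(\gpd,\w,J)$ is a hamiltonian integration, and
\[
\Z:=J^{-1}(0).
\]
This is a closed $\G$-invariant subgroupoid containing the units, but
a priori it has no smooth structure.

\subsection{The regular part of the zero level}

\begin{definition}
The \emph{regular part} $\Zr$ is the set of $g\in\Z$ for which there is
a smooth local section of $s:\gpd\to M$ that passes through $g$ and
takes values in $\Z$.
\end{definition}

Clearly $\Zr$ is $\G$-invariant, and it contains every Lie subgroupoid
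of $\gpd$ over $M$ that is contained in $\Z$.

\begin{proposition}\label{prop:reg}
Suppose that $j$ has constant rank $r$. Then:
\begin{itemize}
\item[(a)] $\Zr$ is open in $\Z$. It is an embedded Lie subgroupoid of
$\gpd$ over $M$, with Lie algebroid $K$, and $T\Zr=\ker dJ|_{\Zr}$.
\item[(b)] Each source fibre of $\Zr$ is a union of connected
components of the corresponding source fibre of $\Z$.
\item[(c)] The following are equivalent: $0$ is a clean value of $J$;
the map $s|_\Z$ is open; $\Zr=\Z$.
\end{itemize}
\end{proposition}

\begin{proof}
The rank of $J$ need not be constant, so we work with
\[
\Theta=(s,J):\gpd\to M\times W .
\]
By \eqref{eq:dJ}, $\ker d\Theta_g$ is the right translate of
$K_{t(g)}$. Hence $\Theta$ has constant rank $\dim M+r$. We first prove
the following claim.

\smallskip
$(*)$ \emph{Let $g\in\Z$, and suppose that $s$ maps every neighbourhood
of $g$ in $\Z$ onto a neighbourhood of $s(g)$. Then, near $g$, the set
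$\Z$ is a submanifold of codimension $r$ with tangent bundle $\ker dJ$,
on which $s$ is a submersion.}
\smallskip

By the constant rank theorem, $g$ has an open neighbourhood
$O\subset\gpd$ on which $\Theta$ is a submersion onto an embedded
submanifold $R\subset M\times W$ of dimension $\dim M+r$. Choose an
open set $\Delta$ with $s(g)\in\Delta\subset s(\Z\cap O)$. Then
$\Delta\times\{0\}$ is contained in $R$, so it is a submanifold of $R$
of codimension $r$. Its preimage under $\Theta|_O$ is
$\Z\cap O\cap s^{-1}(\Delta)$. This set is therefore a submanifold of
codimension $r$, which submerses onto $\Delta$ and has tangent bundle
$d\Theta^{-1}(TM\times\{0\})=\ker dJ$. This proves $(*)$.

Every $g\in\Zr$ satisfies the hypothesis of $(*)$, and the conclusion
of $(*)$ implies that all points of $\Z$ near $g$ are regular. So $\Zr$
is open in $\Z$, it is an embedded submanifold of dimension
$\dim M+\rk K$ with tangent bundle $\ker dJ$, and $s|_{\Zr}$ is a
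submersion. Since inversion changes the sign of $J$ and exchanges $s$
and $t$, the space $\ker dt\cap\ker dJ$ has dimension $\rk K$ at every
point. Thus $t|_{\Zr}$ is a submersion as well.

The units are regular. If $\alpha$ and $\beta$ are local sections of
$s$ with values in $\Z$ through composable arrows $g$ and $h$, then
$y\mapsto\alpha(t(\beta(y)))\beta(y)$ is such a section through $gh$.
Inverting a local section of $t|_{\Zr}$ through $g$, we get such a
section through $g^{-1}$. Hence $\Zr$ is a Lie subgroupoid. Its Lie
algebroid is $\ker ds\cap\ker dJ$ along the units, which is $K$. This
proves (a).

The set $\Z\cap s^{-1}(x)$ is partitioned into the cosets
$(\Zr\cap s^{-1}(t(g)))\cdot g$, with $g\in\Z\cap s^{-1}(x)$. They are
open by (a), hence also closed, and (b) follows.

If $0$ is clean, then $\Z$ has the same dimension as its open subset
$\Zr$, and the kernel of $ds$ on $T\Z$ has rank $\rk K$. So $s|_\Z$ is
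a submersion, and hence open. If $s|_\Z$ is open, then $(*)$ gives
$\Zr=\Z$. If $\Zr=\Z$, then $0$ is clean by (a).
\end{proof}

\begin{remark}
Moerdijk and Mr\v{c}un \cite{MM2} showed that a subalgebroid is
integrated by an injectively immersed subgroupoid when the associated
right-invariant foliation has trivial holonomy, and their result
applies to $K$. The additional information in
Proposition~\ref{prop:reg} is that the subgroupoid is embedded and open
in $J^{-1}(0)$, and that there is a largest one.
\end{remark}

\subsection{The reduced groupoid}

\begin{theorem}[Reduction of poly-symplectic groupoids]\label{thm:main}
Let $\G$ act freely and properly on a $k$-poly-Poisson manifold
$(M,S,P)$, preserving the structure, and let $(\gpd,\w,J)$ be any
hamiltonian integration.
\begin{itemize}
\item[(a)] If the action is reducible, then the open subset
\[
\gpd_{red}:=\Zr/\G\subset J^{-1}(0)/\G
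\]
is a Lie groupoid over $M/\G$, and $\w$ descends to a form $\w_{red}$
making it a poly-symplectic groupoid that integrates
$(S_{red},P_{red})$. It is Hausdorff if $\gpd$ is. It equals
$J^{-1}(0)/\G$ if and only if $0$ is a clean value of $J$.
\item[(b)] Conversely, suppose that some open neighbourhood of the
units in $\Z$ is a submanifold with tangent bundle $\ker dJ$, on which
the kernel of the pull-back of $\w$ is tangent to the $\G$-orbits. Then
the action is reducible.
\end{itemize}
\end{theorem}

\begin{proof}
(a) With Proposition~\ref{prop:reg} at hand, we can argue as in
\cite{BC,Ma}. If $\Delta\subset M$ is the image of a local section of
$\Pi$, the action identifies $\G\times(\Zr\cap s^{-1}(\Delta))$ with an
open subset of $\Zr$. So $\gpd_{red}$ is a manifold, covered by the open
sets $\Zr\cap s^{-1}(\Delta)$, and the projection
$\Pi_0:\Zr\to\gpd_{red}$ is a principal $\G$-bundle. If $\gpd$ is
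Hausdorff, so is $\gpd_{red}$: two arrows with the same source lie in
one of these open sets, and two arrows with different sources are
separated in $M/\G$.

If $\Pi(s(g))=\Pi(t(h))$, there is a unique $a\in\G$, depending
smoothly on $(g,h)$, with $s(g)=a\cdot t(h)$. We set
$\Pi_0(g)\Pi_0(h)=\Pi_0(g\,(a\cdot h))$. This makes $\gpd_{red}$ a Lie
groupoid, and $\Pi_0$ a morphism that restricts to diffeomorphisms
between source fibres. The Lie algebroid of $\gpd_{red}$ is therefore
$K/\G=S_{red}$.

Let $i:\Zr\to\gpd$ be the inclusion. The form $i^*\w$ is invariant, and
$i_{u_\gpd}i^*\w=i^*d\langle J,u\rangle=0$. Hence
$i^*\w=\Pi_0^*\w_{red}$ for a unique closed form $\w_{red}$. It is
multiplicative, because $\Pi_0$ induces a surjective submersion between
the spaces of composable pairs. For $\bar\eta\in\Gamma(S_{red})$ and
$\eta=\Pi^*\bar\eta$, the vector field $\eta^R$ is tangent to $\Zr$ and
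projects to $\bar\eta^R$, so
\[
\Pi_0^*(i_{\bar\eta^R}\w_{red})=i^*(i_{\eta^R}\w)=i^*t^*\Pi^*\bar\eta
=\Pi_0^*t^*\bar\eta .
\]
Thus $\w_{red}$ satisfies \eqref{eq:IM}. As $S_{red}^\circ=\{0\}$, it
is nondegenerate by Proposition~\ref{prop:known}. The last assertion is
Proposition~\ref{prop:reg}(c).

(b) At the unit over $x$ we have $\ker dJ=T_xM\oplus K_x$, by
\eqref{eq:dJ}. So $K$ has constant rank. Let $X\in K_x^\circ$. Then
$\w(X,T_xM)=0$, and $\w(\eta,X)=\eta(X)=0$ for all $\eta\in K_x$. Hence
$X$ lies in the kernel of the pull-back of $\w$, and so $X\in V$.
\end{proof}

By Proposition~\ref{prop:reg}(b), the groupoid $\gpd_{red}^c$ can be
described without reference to $\Zr$: it is the quotient by $\G$ of the
union of the connected components of the units in the source fibres of
$J^{-1}(0)$.

There is a simple infinitesimal condition that guarantees cleanness.

\begin{corollary}\label{cor:clean}
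Suppose that $j$ has constant rank and that $x\mapsto E_x$ is constant
along each leaf of $M$. If $\gpd$ is source-connected, then
$J(g)\in E_{s(g)}$ for all $g$, and $0$ is a clean value of $J$.
\end{corollary}

\begin{proof}
By \eqref{eq:dJ}, the differential of $J$ along $s^{-1}(x)$ takes values
in $E_x$, and so does $J$. Thus $\Theta=(s,J)$ maps $\gpd$ into the
vector bundle $E\subset M\times W$. Its rank is the dimension of $E$,
so it is a submersion to $E$. Therefore $s|_\Z$ is open.
\end{proof}

\begin{example}\label{ex:eight}
Let $M$ be the torus with angles $(\tau,\theta)$, with the circle
acting by translations in $\theta$. Take the figure-eight immersion
$\phi(\tau)=(\sin\tau,\sin2\tau)$ and the 2-poly-symplectic form
$\w=d\theta\wedge d\phi$. Then $\phi$ is a moment map and $K$ is spanned
by $d\phi$, so the action is reducible. The groupoid $\Sigma(M)$ is the
quotient of $\R^2\times\R^2$ by the diagonal action of
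$(2\pi\mathbb Z)^2$, and $\Z$ is given by $\phi(\tau)=\phi(\tau')$. It
has three-dimensional components, on which $\tau-\tau'\in2\pi\mathbb Z$;
these form $\Zr$. It also has two-dimensional components, on which
$\tau\in\pi\mathbb Z$ and $\tau-\tau'$ is an odd multiple of $\pi$. So
$0$ is not clean, and $J^{-1}(0)/\G$ is not a Lie groupoid.
\end{example}

\subsection{Non-free actions}

We now assume only that the action is proper. Let $H\subset\G$ be an
isotropy group, with Lie algebra $\mathfrak h$ and normalizer $N(H)$.
Let $\Lambda\subset M/\G$ be a stratum of type $H$, that is, a connected
component of the set of orbits whose isotropy is conjugate to $H$. Let
$M_\Lambda$ be the set of points over $\Lambda$ with isotropy exactly
$H$. Then $H$ is compact, $M_\Lambda$ is a manifold which is open in the
fixed-point set $M^H$, and $\G_H:=N(H)/H$ acts freely and properly on
it with quotient $\Lambda$, see \cite{DK}. Put
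$S_\Lambda:=(S|_{M_\Lambda})^H$ and
\[
\gpd_\Lambda:=\{g\in\gpd^H\mid s(g),t(g)\in M_\Lambda,\ J(g)|_{\mathfrak h}=0\}.
\]

\begin{theorem}\label{thm:strata}
Restriction of covectors embeds $S_\Lambda$ in $\opk T^*M_\Lambda$, and
$(S_\Lambda,P)$ is a $\G_H$-invariant poly-Poisson structure on
$M_\Lambda$. The groupoid $\gpd_\Lambda$ is a hamiltonian integration
of the $\G_H$-action, with zero level $\Z\cap\gpd_\Lambda$.

Consequently, if the $\G_H$-action on $M_\Lambda$ is reducible, then
$\Lambda$ is a poly-Poisson manifold, integrated by the poly-symplectic
groupoid
\[
(\Z\cap\gpd_\Lambda)^{reg}/\G_H\subset J^{-1}(0)/\G .
\]
\end{theorem}

\begin{proof}
The bundle $S_\Lambda$ is the image of the averaging projection. Its
rank is locally constant and $N(H)$-invariant, hence constant. Since $H$
is compact, each $g\in\gpd^H$ has an invariant Hausdorff neighbourhood,
on a part of which the $H$-action is linearizable. So near $g$ the set
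$\gpd^H$ is a submanifold with tangent space $(T_g\gpd)^H$. For
$u\in\mathfrak h$, the form $d\langle J,u\rangle=i_{u_\gpd}\w$ vanishes
along $\gpd^H$, so $J|_{\mathfrak h}$ is locally constant there. Hence
$\gpd_\Lambda$ is open in $\gpd^H$. By averaging, $ds$ and $dt$ map
$(T_g\gpd)^H$ onto $TM_\Lambda$, and the kernel of $ds$ is a right
translate of a fibre of $S_\Lambda$. So $\gpd_\Lambda$ is a Lie
subgroupoid over $M_\Lambda$ with Lie algebroid $S_\Lambda$.

If $X\in(T_g\gpd)^H$ and $Y\in T_g\gpd$, then $\w(X,Y)=\w(X,\bar Y)$,
where $\bar Y$ is the $H$-average of $Y$. Thus $\w$ restricts to a
nondegenerate form on $\gpd_\Lambda$. By \eqref{eq:IM}, the map $\mu$ of
this form is the restriction of covectors, and
Proposition~\ref{prop:known} gives the poly-Poisson structure.

The group $N(H)$ preserves $\gpd_\Lambda$, and $H$ acts trivially on it.
For $g\in\gpd_\Lambda$, the restriction of $J(g)$ to the Lie algebra of
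$N(H)$ vanishes on $\mathfrak h$. It therefore defines an equivariant
moment map for $\G_H$, which is a groupoid morphism. If this moment map
vanishes at $g$, then $J(g)$ vanishes on $\LG^H$. Being $H$-invariant,
$J(g)$ is then zero. So the zero level is $\Z\cap\gpd_\Lambda$, and
Theorem~\ref{thm:main} applies. Finally, an element of $\G$ carrying one
arrow of $\gpd_\Lambda$ to another must normalize $H$, which gives the
inclusion in $J^{-1}(0)/\G$.
\end{proof}

For $k=1$ reducibility is automatic, and we recover the integration of
the Poisson strata in \cite{FOR}, whose use of the manifolds $M_\Lambda$
we have followed.

\section{Integration versus reduction}\label{sec:comm}

In this section the action is free, proper and reducible, but $M$ is not
assumed to be integrable. When it is, we say that \emph{integration
commutes with reduction} if $\Sigma(M)_{red}^c$ is
source-simply-connected. By Proposition~\ref{prop:known}, this means
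that $\Sigma(M)^c_{red}\cong\Sigma(M/\G)$ as poly-symplectic groupoids.

\subsection{The obstruction groups}

For $x\in M$, let $F_x\subset L_x$ be the leaves of $K$ and $S$ through
$x$, and let $\mathfrak k_x\subset\mathfrak s_x$ be the isotropy Lie
algebras. Define
\[
D_x:=\ker\big(\gpd(K)_x\to\gpd(S)_x\big).
\]
For $k=1$ these are the groups of \cite[Thm.~4.11]{FOR}.

\begin{proposition}\label{prop:D}
The group $G(\mathfrak k_x)$ is a subgroup of $G(\mathfrak s_x)$
containing $\widetilde N_x(S)$, and there is an exact sequence
\[
1\to\widetilde N_x(S)/\widetilde N_x(K)\to D_x\to
\ker\big(\pi_1(F_x)\to\pi_1(L_x)\big)\to1 .
\]
In particular, $D_x$ is trivial if the inclusion $F_x\to L_x$ is onto
on $\pi_2$ and injective on $\pi_1$.
\end{proposition}

\begin{proof}
By \eqref{eq:cocycle}, $j$ induces a groupoid morphism
$I:\gpd(S)\to W$, given by integrating $j$ along $S$-paths. It vanishes
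on the image of $\gpd(K)$. Its composition with
$G(\mathfrak s_x)\to\gpd(S)_x$ is the homomorphism
$\hat\jmath:G(\mathfrak s_x)\to j(\mathfrak s_x)$ integrating
$j|_{\mathfrak s_x}$. Since $\hat\jmath$ is a principal bundle over a
vector space, its kernel is connected and simply connected. So
\begin{equation}\label{eq:kerj}
\ker\hat\jmath=G(\mathfrak k_x),
\end{equation}
and this group contains $\widetilde N_x(S)$, which is the kernel of
$G(\mathfrak s_x)\to\gpd(S)_x$.

Now compare the sequences \eqref{eq:CF} for $K$ and for $S$. The map
$\gpd(K)_x\to\pi_1(F_x)$ sends $D_x$ into the kernel of
$\pi_1(F_x)\to\pi_1(L_x)$. The elements of $D_x$ that it kills form the
group
\[
\big(G(\mathfrak k_x)\cap\widetilde N_x(S)\big)/\widetilde N_x(K)
=\widetilde N_x(S)/\widetilde N_x(K).
\]
For surjectivity, take a class in $\pi_1(F_x)$ that is trivial in $L_x$,
and lift it to $\alpha\in\gpd(K)_x$. The image of $\alpha$ in
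$\gpd(S)_x$ comes from some $b\in G(\mathfrak s_x)$. Since $I$ vanishes
on this image, $\hat\jmath(b)=0$, so $b\in G(\mathfrak k_x)$ by
\eqref{eq:kerj}. Then $\alpha b^{-1}$ lies in $D_x$ and projects to the
given class.

Finally, if $\pi_2(F_x)\to\pi_2(L_x)$ is onto, then
$\widetilde N_x(S)=\widetilde N_x(K)$ by naturality of $\partial$.
\end{proof}

For a hamiltonian action on a symplectic manifold we have
$\mathfrak s_x=0$, and the proposition reduces to the formula of
\cite{FOR}. The role of relative second homotopy groups in that case
was also pointed out there.

\begin{theorem}\label{thm:criterion}
The following are equivalent:
\begin{itemize}
\item[(a)] $M$ is integrable and integration commutes with reduction;
\item[(b)] $M/\G$ is integrable and $D_x$ is trivial for all $x\in M$.
\end{itemize}
Whenever $M$ is integrable, $D_x$ is the fundamental group of the source
fibre of $\Sigma(M)^c_{red}$ over $\Pi(x)$.
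\end{theorem}

\begin{proof}
Let $M$ be integrable, so that $\Sigma(M)=\gpd(S)$. By
Proposition~\ref{prop:reg}, $(\Zr)^c$ is a source-connected integration
of $K$ embedded in $\gpd(S)$. So $\gpd(K)\to(\Zr)^c$ restricts over $x$
to the universal covering of the source fibre, with group $D_x$. The
projection $\Pi_0$ identifies this fibre with the source fibre of
$\Sigma(M)^c_{red}$ over $\Pi(x)$. This proves the last assertion and,
with Theorem~\ref{thm:main}, that (a) implies (b).

Assume (b). It is enough to show that $S$ is integrable. The map
$\Pi^*\bar\eta\mapsto(P(\Pi^*\bar\eta),\bar\eta)$ embeds $K$ as a
subalgebroid of the pull-back Lie algebroid
$TM\times_{T(M/\G)}S_{red}$. The latter is integrated by the pull-back
of $\Sigma(M/\G)$ along $\Pi$. So $K$ is integrable, and by (M1) there
is a neighbourhood $\mathcal U$ of the zero section in $S$ that meets
each $N_x(K)$ only in $0$.

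Let $v\in N_x(S)$. By Proposition~\ref{prop:D},
$\exp v\in\widetilde N_x(S)=\widetilde N_x(K)$, and
$j(v)=\hat\jmath(\exp v)=0$. Thus $v$ is a central element of
$\mathfrak k_x$, and $v\in N_x(K)$. Hence $\mathcal U$ meets each
$N_x(S)$ only in $0$, and $S$ is integrable by (M1).
\end{proof}

\subsection{Leaves with compact closure}

Let $r$ be the rank of $j$. Fix an inner product on $W$ and a leaf $L$
of $M$. A splitting $\varsigma:TL\to S|_L$ defines the connection
$\nabla_Xv=\lfloor\varsigma X,v\rfloor$ on the bundle of isotropy
algebras, and \eqref{eq:cocycle} gives $j(\nabla_Xv)=\Lie_Xj(v)$. So $j$
is unchanged by parallel transport, and the subspace
\[
U:=j(\mathfrak s_y)\subset W
\]
does not depend on $y\in L$. The formula
\[
\beta(P(\eta))=\pr_{U^\perp}\,j(\eta)
\]
then defines a 1-form $\beta\in\Omega^1(L,U^\perp)$, which is closed by
\eqref{eq:cocycle}. Its kernel is $P(K)$. Its image at $y$ is
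$E'_y:=E_y\cap U^\perp$, of dimension $b:=r-\dim U$.

Let $\widetilde L$ be the universal cover of $L$, and let
$\phi_L:\widetilde L\to U^\perp$ be a primitive of $\beta$. It has
constant rank $b$. Each connected component $\widehat F$ of a fibre of
$\phi_L$ is a covering of a leaf $F\subset L$ of $K$, every such leaf
arises in this way, and
\begin{equation}\label{eq:pi1}
\pi_1(\widehat F)=\ker\big(\pi_1(F)\to\pi_1(L)\big).
\end{equation}
We denote by $B_L$ the set of these components, and we factor $\phi_L$
as
\[
\widetilde L\stackrel{q}{\longrightarrow}B_L
\stackrel{\iota}{\longrightarrow}U^\perp .
\]

\begin{proposition}\label{prop:B}
If $L$ has compact closure in $M$, then $B_L$ is a simply connected
manifold of dimension $b$, the map $q$ is a locally trivial fibration,
and $\iota$ is an immersion inducing a complete Riemannian metric on
$B_L$.
\end{proposition}

\begin{proof}
The first two steps are the classical argument for transversally
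complete foliations \cite{Mo}; see also \cite{MM2}.

\emph{Step 1: complete vector fields.} Choose a bundle map
$\sigma:M\times W\to S$ with $j(\sigma_y(w))=\pr_{E_y}w$, and put
$Y_w:=P(\sigma(w))$. These vector fields on $M$ are tangent to all
leaves and depend linearly on $w\in W$. If $w(\tau)$ is a smooth curve,
an integral curve of $Y_{w(\tau)}$ starting in $L$ stays in $L$, hence in
a compact subset of $M$. So it exists for as long as $w(\tau)$ is
defined. We use the same notation for the lifts to $\widetilde L$. For
$w\in U^\perp$,
\[
d\phi_L(Y_w(y))=\pr_{E'_y}w .
\]
Locally, $\phi_L$ is a submersion onto a submanifold $R\subset U^\perp$
with $T_{\phi_L(y)}R=E'_y$. It follows that $E'$ is constant along each
component $\widehat F$, and that $Y_w$ is locally $\phi_L$-related to
the vector field $\pr_{TR}\,w$. Hence the flow of $Y_w$ preserves
$\ker d\phi_L$ and permutes the components.

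\emph{Step 2: the fibration.} Fix $\widehat F$ and a basis
$w_1,\dots,w_b$ of $E'$ along it. For $\tau\in\R^b$, let $\psi_\tau$ be
the composition of the time-$\tau_i$ flows of the $Y_{w_i}$. Since
$\psi_\tau(\widehat F)$ is a component, the value
$\kappa(\tau):=\phi_L(\psi_\tau(y))$ does not depend on
$y\in\widehat F$. The differential of $\kappa$ at $0$ is injective, so
$\kappa$ is an embedding on a ball $\Delta$ around $0$. Then
\[
\Delta\times\widehat F\to\widetilde L,\qquad(\tau,y)\mapsto\psi_\tau(y),
\]
is an injective immersion between manifolds of equal dimension. It is
therefore a diffeomorphism onto an open union of components. These maps
give charts on $B_L$ in which $q$ is a product and $\iota$ is the
embedding $\kappa$.

To see that $B_L$ is Hausdorff, suppose that
$\psi_{\tau_n}(\widehat F)=\psi'_{\tau'_n}(\widehat F')$ with
$\tau_n,\tau'_n\to0$, where $\psi'$ is attached to the component
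$\widehat F'$. For $y\in\widehat F$, the points
$(\psi'_{\tau'_n})^{-1}\psi_{\tau_n}(y)$ lie in $\widehat F'$ and
converge to $y$. Since $\widehat F'$ is closed,
$\widehat F=\widehat F'$. The manifold $B_L$ is simply connected because
$\widetilde L$ is and the fibres of $q$ are connected.

\emph{Step 3: completeness.} Let $c:[0,\ell)\to B_L$ be a smooth curve
of unit speed with $\ell<\infty$. We show that it has a limit at $\ell$.
Put $w(\tau)=(\iota\circ c)'(\tau)$. Then $c$ is an integral curve of
the projection of $Y_{w(\tau)}$ to $B_L$. By Step 1, it lifts to an
integral curve of $Y_{w(\tau)}$ in $\widetilde L$, defined on
$[0,\ell)$. The image $y(\tau)$ of the lift in $M$ stays in a compact
set, and it has bounded speed because $|w(\tau)|=1$. So it converges to
some $y_\infty\in M$.

Choose coordinates $(p,z)$ at $y_\infty$ in which $\{z=0\}$ is an open
piece of the leaf through $y_\infty$. All the $Y_w$ are tangent to this
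piece, so $|\dot z|\leq C|z|$ along $y(\tau)$ for $\tau$ near $\ell$.
Since $z\to0$, Gronwall's inequality forces $z=0$ near $\ell$. Hence
$y_\infty\in L$ and $y(\tau)$ converges in the manifold topology of $L$.
The lift then converges in $\widetilde L$, and $c$ converges in $B_L$.
\end{proof}

\begin{theorem}\label{thm:compact}
Let $\G$ act freely, properly and reducibly on a $k$-poly-Poisson
manifold $M$ whose leaves have compact closure. Suppose that
$\pi_2(B_L)=0$ for every leaf $L$. Then $M$ is integrable if and only if
$M/\G$ is, and in that case integration commutes with reduction.

The condition $\pi_2(B_L)=0$ holds if $B_L$ has nonpositive sectional
curvature. In particular, it holds for all leaves in each of the
following cases:
\begin{itemize}
\item[(a)] $E_x$ is constant along each leaf;
\item[(b)] $j$ has rank at most one;
\item[(c)] $k=1$ or $k\dim\G\leq2$.
\end{itemize}
In case {\rm(a)}, if $M$ is integrable, then
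$\Sigma(M/\G)\cong J^{-1}(0)/\G$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:B} and \eqref{eq:pi1}, for each leaf
$F\subset L$ of $K$ the homotopy sequence of $q$ reads
\[
\pi_2(F)\to\pi_2(L)\to\pi_2(B_L)\to\ker\big(\pi_1(F)\to\pi_1(L)\big)\to1 .
\]
So all the groups $D_x$ are trivial, by Proposition~\ref{prop:D}. The
first assertion now follows from Theorems~\ref{thm:main}
and~\ref{thm:criterion}.

A complete simply connected manifold of nonpositive curvature is
contractible, by the Cartan--Hadamard theorem. In case (a), $\iota$ maps
$B_L$ into an affine subspace of dimension $b$, so $B_L$ is flat. In
case (b), $\dim B_L\leq1$. In case (c), either $j$ is fibrewise onto or
its rank is at most one, so (a) or (b) applies.

For the last assertion, assume (a) and let $M$ be integrable. By
Corollary~\ref{cor:clean}, $\Z=\Zr$ and $J(s^{-1}(x))\subset E_x$. It
remains to show that $\Z\cap s^{-1}(x)$ is connected. For $w\in E_x$,
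the vector field $\sigma(w)^R$ on $s^{-1}(x)$ is complete, because it is
invariant on the principal bundle $t:s^{-1}(x)\to L_x$ and covers the
complete vector field $Y_w$. By \eqref{eq:dJ}, its flow $\Phi_w^\tau$
satisfies $J(\Phi^\tau_w(g))=J(g)-\tau w$. Therefore
$g\mapsto\Phi^1_{J(g)}(g)$ is a continuous retraction of the connected
manifold $s^{-1}(x)$ onto $\Z\cap s^{-1}(x)$.
\end{proof}

For $k=1$ we have $E_x=\LG^*$ for all $x$, and we obtain the following.

\begin{corollary}\label{cor:poisson}
Let $\G$ act freely and properly by Poisson diffeomorphisms on a Poisson
manifold $M$ which is compact or, more generally, whose symplectic
leaves have compact closure. Then $M$ is integrable if and only if
$M/\G$ is, and in that case $\Sigma(M/\G)\cong J^{-1}(0)/\G$ as
symplectic groupoids.
\end{corollary}

Compactness is needed for both conclusions: see \cite[Example~4.8]{FOR}
for the second, and Remark~\ref{rem:noncompact} for the first.

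\section{Sharpness}\label{sec:sharp}

We now show that the positive results cannot be extended to other
values of $k$ and $\dim\G$. In this section $k\geq2$, and $\G$ is any
compact Lie group of positive dimension.

\subsection{A family of hamiltonian spaces}

Write $\LG=\mathfrak z\oplus\LG'$, where $\mathfrak z$ is the centre and
$\LG'=[\LG,\LG]$, and let $T_0=\exp\mathfrak z$. Put
\[
n:=k\dim\G-\dim\LG' .
\]
Since $\dim\LG'$ is either zero or at least three, we have $n\geq2$, and
$n\geq3$ whenever $k\dim\G\geq3$.

There is a point $w_0\in W$ whose infinitesimal stabilizer is
$\mathfrak z$. Indeed, identify $\LG^*$ with $\LG$ and take
$w_0=(\xi,\xi',0,\dots,0)$, where $\xi$ is a regular element of a Cartan
subalgebra and $\xi'$ has a nonzero component in every root plane. Let
$W'\cong\R^n$ be a complement of $\ad^*_\LG w_0$ in $W$. By the inverse
function theorem,
\[
\chi(v,y):=\Ad^*_{\exp v}(w_0+y)
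\]
is a diffeomorphism from a neighbourhood $\Delta'\times\Delta$ of
$(0,0)$ in $\LG'\times W'$ onto an open subset of $W$.

Let $Q$ be a compact connected manifold and $f:Q\to W'$ a map of
constant rank $n-1$. After rescaling, we assume that
$f(Q)\subset\Delta$. Choose an embedding $(h_1,\dots,h_m):Q\to\R^m$, and
let
\[
M_f:=\G\times Q\times T^{2m},
\]
with angles $\theta_i,\theta'_i$ on the torus. The group $\G$ acts by
left multiplication on the first factor. Denoting points of $\G$ by $a$
and points of $Q$ by $p$, we define
\[
\phi=\Ad^*_a(w_0+f(p)):M_f\to W,\qquad
\vartheta=\langle w_0+f(p),a^{-1}da\rangle\in\Omega^1(M_f,\R^k).
\]
Let $e_1,\dots,e_k$ be the standard basis of $\R^k$. For a closed form
$\nu\in\Omega^2(Q)$, put
\[
\w_\nu:=-d\vartheta+\Big(\nu+\sum_i dh_i\wedge d\theta_i\Big)e_1
+\Big(\sum_i d\theta'_i\wedge d\theta_i\Big)e_2 .
\]

\begin{lemma}\label{lem:model}
The form $\w_\nu$ is poly-symplectic, and the $\G$-action is free,
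reducible and hamiltonian, with moment map $\phi$. The leaves of $K$
are the submanifolds $aT_0\times Q'\times T^{2m}$, where $Q'$ is a
connected component of a fibre of $f$.
\end{lemma}

\begin{proof}
The form $\vartheta$ is invariant and
$\vartheta(u_M)=\langle\phi,u\rangle$. So $\w_\nu$ is closed and
invariant, and $i_{u_M}\w_\nu=d\langle\phi,u\rangle$. Near the identity
of $\G$ we use the coordinates $a=\exp(z)\exp(v)$, with
$z\in\mathfrak z$ and $v\in\LG'$. In them,
\begin{equation}\label{eq:local}
\phi=\chi(v,f(p)).
\end{equation}
By equivariance, $\phi$ has constant rank $\dim W-1$, and the components
of its fibres are the submanifolds in the statement.

The $\R^k$-valued 1-forms
\[
i_{\partial/\partial\theta_i}\w_\nu=-dh_i\,e_1-d\theta'_i\,e_2,\qquad
i_{\partial/\partial\theta'_i}\w_\nu=d\theta_i\,e_2
\]
have common kernel $V$. So a vector in $\ker\w_\nu$ is the value of some
$u_M$, and $d\langle\phi,u\rangle=0$ at that point. The image of $d\phi$
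is a hyperplane, whereas $\{w\in W\mid w(u)=0\}$ has codimension
$k\geq2$ if $u\neq0$. Hence $u=0$, and $\w_\nu$ is nondegenerate.

By Example~\ref{ex:ps}, $K\cong\ker d\phi$ has constant rank. It
contains the 1-forms displayed above, so $K^\circ\subset V$.
\end{proof}

\subsection{Compact counterexamples}

\begin{theorem}\label{thm:examples}
Let $\G$ be a compact Lie group of positive dimension and let $k\geq2$.
\begin{itemize}
\item[(a)] There is a compact $k$-poly-symplectic manifold $M$ with a
free reducible $\G$-action such that, for $\gpd=\Sigma(M)$, the space
$J^{-1}(0)/\G$ is not locally connected.
\end{itemize}
If moreover $k\dim\G\geq3$, then:
\begin{itemize}
\item[(b)] There is a compact $k$-poly-symplectic manifold $M$ with a
free reducible $\G$-action such that all source fibres of
$\Sigma(M)^c_{red}$ have infinite fundamental group.
\item[(c)] There is a compact non-integrable $k$-poly-Poisson manifold
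$M$ with a free reducible $\G$-action such that $M/\G$ is integrable.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Let $\lambda:[-1,1]\to[0,1]$ be a smooth function whose zero set is
a Cantor set $C\subset(-1,1)$. Choose an immersed closed curve
$(\gamma_1,\gamma_2):S^1\to\R\times(0,\infty)$ which, on two disjoint
arcs $I_1$ and $I_2$ parametrized by $\tau\in(-1,1)$, is given by
$(\tau,1)$ and by $(\tau,1+\lambda(\tau))$, respectively. For $n=2$, let
$f$ be this curve. For $n\geq3$, let $f$ be the immersed hypersurface of
revolution
\[
Q=S^1\times S^{n-2}\to\R\times\R^{n-1},\qquad
(\tau,\zeta)\mapsto(\gamma_1(\tau),\gamma_2(\tau)\zeta).
\]
In both cases, the set of pairs $(p,p')$ over $I_1\times I_2$ with
$f(p)=f(p')$ is nonempty and homeomorphic to the product of $C$ and a
manifold.

Take $M=M_f$ and $\nu=0$. Choose such a pair $(p,p')$ and an arrow
$g\in\Sigma(M)$ from $(1,p',0)$ to $(1,p,0)$. The map
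$(t,s):\Sigma(M)\to M\times M$ is a local diffeomorphism, and
$J=t^*\phi-s^*\phi$. By \eqref{eq:local}, near $g$ the set $\Z$ is
defined by the equations $v=v'$ and $f(p)=f(p')$. So it is locally the
product of an open subset of $C$ and a manifold, and it is not locally
connected. The projection $\Z\to\Z/\G$ is a locally trivial
$\G$-bundle, so $\Z/\G$ is not locally connected either.

(b) Now $n\geq3$. Let $Q_0$ be a point if $n=3$, and $Q_0=S^{n-3}$
otherwise. Then $S^2\times Q_0$ embeds in $\R^n$ as a hypersurface,
namely as a boundary component of a tubular neighbourhood of a standard
2-sphere. Let $Q=S^3\times Q_0$, and let $f$ be the Hopf fibration
followed by this embedding. Take $M=M_f$ and $\nu=0$. By
Lemma~\ref{lem:model}, each leaf $F_x$ is a torus with a Hopf circle as
one factor, and this circle is null-homotopic in $L_x$. So $D_x$ is
infinite by Proposition~\ref{prop:D}, and Theorem~\ref{thm:criterion}
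gives the assertion.

(c) Let $f$ be the embedding of $Q=S^2\times Q_0$, and let $\nu$ be the
pull-back of the standard area form of $S^2$. On $M=M_f\times S^1$, with
angle $c$ on the last factor, consider the 2-form
$\Omega=\w_0+\sin(c)\,\nu\,e_1$, where $\w_0$ is the form $\w_\nu$ for
$\nu=0$. By Lemma~\ref{lem:model}, it is poly-symplectic on each slice
$M_f\times\{c\}$. Define
\[
S=\{i_Y\Omega+\lambda\,dc\mid Y\in\ker dc,\ \lambda\in\R^k\},\qquad
P(i_Y\Omega+\lambda\,dc)=Y .
\]
Then $i_{P(\eta)}\eta=0$ and $S^\circ=\{0\}$. From
$d\Omega=\cos(c)\,dc\wedge\nu\,e_1$ we get
\begin{multline}\label{eq:bracket}
\lfloor i_Y\Omega+\lambda\,dc,\;i_{Y'}\Omega+\lambda'dc\rfloor\\
=i_{[Y,Y']}\Omega+\big(\Lie_Y\lambda'-\Lie_{Y'}\lambda
+\cos(c)\,\nu(Y,Y')\,e_1\big)\,dc .
\end{multline}
So $(S,P)$ is a $\G$-invariant poly-Poisson structure. We have
$j(i_Y\Omega+\lambda\,dc)=-d\phi(Y)$, which has constant rank. The
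bundle $K$ contains the forms $\lambda\,dc$ and the 1-forms displayed in
the proof of Lemma~\ref{lem:model}, so $K^\circ\subset V$. Hence the
action is reducible.

The leaves of $M/\G$ are the projections of the leaves of $K$, namely
the tori $\{p\}\times T^{2m}\times\{c\}$. So $M/\G$ is integrable by
(M1). On the other hand, \eqref{eq:bracket} shows that the isotropy
algebras of $S$ are abelian, and that the splitting $Y\mapsto i_Y\Omega$
induces the trivial connection and has curvature
$-\cos(c)\,\nu\,e_1\,dc$. By (M2), at a point $x$ with angle $c$,
\[
N_x(S)=4\pi\cos(c)\,\mathbb Z\;e_1\,dc .
\]
These groups contain nonzero elements tending to zero as $c\to\pi/2$.
By (M1), $M$ is not integrable.
\end{proof}

\begin{remark}\label{rem:noncompact}
The same mechanism shows that compactness is needed in
Corollary~\ref{cor:poisson}. Let $O\subset\R^3$ be the complement of the
closed unit ball, and let $\nu$ be the pull-back of the area form of
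$S^2$ by radial projection. The coefficient of $dx\wedge dy$ in $\nu$
has absolute value less than one on $O$, so the forms
\[
dx\wedge dy+d\theta\wedge dz+\sin(c)\,\nu
\]
are symplectic on $O\times S^1$. They define a Poisson structure on
$M=O\times S^1\times S^1$, with coordinates $(x,y,z,\theta,c)$, which is
invariant under rotation in $\theta$. The computation
\eqref{eq:bracket} gives the monodromy groups
$4\pi\cos(c)\,\mathbb Z\,dc$, so $M$ is not integrable. The leaves of the
quotient are the planar domains on which $z$ and $c$ are constant, so
the quotient is integrable.
\end{remark}

Combining Corollary~\ref{cor:clean} and Theorem~\ref{thm:compact} with
Theorem~\ref{thm:examples}, we obtain the complete picture in the
compact case.

\begin{corollary}\label{cor:range}
Fix $k\geq1$ and a compact Lie group $\G$ of positive dimension, and
consider all compact $k$-poly-Poisson manifolds $M$ with a free
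reducible $\G$-action.
\begin{itemize}
\item[(a)] The value $0$ is clean for $J:\Sigma(M)\to\LG^*_{(k)}$ for
every integrable $M$ if and only if $k=1$.
\item[(b)] Integration commutes with reduction for every integrable $M$
if and only if $k=1$ or $(k,\dim\G)=(2,1)$.
\item[(c)] Integrability of $M/\G$ implies integrability of $M$ for
every $M$ if and only if $k=1$ or $(k,\dim\G)=(2,1)$.
\end{itemize}
\end{corollary}

\end{document}
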